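\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Spectral synthesis for H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed set admits spectral synthesis in the Sobolev spaces of
arbitrary order generated by H\"ormander vector fields. The result holds for all
$1\le p<\infty$ and allows doubling weights supporting Poincar\'e inequalities.
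For $p>1$ we also characterize zero boundary values by a Wiener type series, and
treat vector fields with drift on graded groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be an open set. There are two natural ways to say that a
function $f\in W^{m,p}(\R^n)$ has zero boundary values in $\Om$. One may ask that $f$
be a limit of functions in $C_0^\infty(\Om)$, or that each derivative $D^\alpha f$ with
$|\alpha|<m$ vanish on $\R^n\setminus\Om$, apart from a set of zero
$(m-|\alpha|,p)$-capacity. The first condition easily implies the second. When the
converse holds, the closed set $\R^n\setminus\Om$ is said to admit \emph{spectral
synthesis}. This property is what makes a solution of an equation of order $2m$
uniquely determined by its Dirichlet data.

For $m=1$ all closed sets admit synthesis. This goes back to Beurling and Deny for $p=2$
and to Havin and Bagby for other $p$, and the proof is by truncation; see
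\cite[Chapter~9]{AH}. Truncation is not available when $m\ge2$, and the problem is
then much harder. Hedberg \cite{He} solved it for $p>2-1/n$, and Hedberg and Wolff
\cite{HW} for all $p>1$. Netrusov \cite{N1} found a different proof, which shows in
addition that the approximation can be made by multiplying $f$ with cut-off functions.
Accounts of his method are given in \cite[Chapter~10]{AH} and, for a large class of
function spaces on $\R^n$, in \cite{HN}. See also \cite{N2} for $p=1$ and \cite{Tu} for
Muckenhoupt weights. Outside the Euclidean setting, the case $m=1$ is known in doubling
metric spaces with a Poincar\'e inequality \cite{KKM,Sh}, and higher order capacities
on Carnot groups have been studied in \cite{Lu,VK}.

In this note we solve the synthesis problem for the Sobolev spaces of any order $m$
generated by smooth vector fields $X_1,\dots,X_N$ satisfying H\"ormander's condition.
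Our main results, Theorems~\ref{thm:main} and~\ref{thm:one}, show that for
$1\le p<\infty$, for an arbitrary open set $\Om$, and for a compactly supported Sobolev
function $f$,
\[
 f\in W_0^{m,p}(\Om)\iff X_{i_1}\cdots X_{i_j}f=0\quad
 (m-j,p)\text{-quasieverywhere outside }\Om,\quad 0\le j<m.
\]
To our knowledge this is new for $m\ge2$ already in the first Heisenberg group, with
$p=2$. In $\R^n$ it extends the weighted theorem from $A_p$ weights to all
$p$-admissible weights. One consequence is uniqueness in the subelliptic Dirichlet
problem of order $2m$ without any condition on the boundary
(Corollary~\ref{coro:dirichlet}).

From Netrusov we take the idea of assembling the cut-off from bump functions on many
scales, with heights adapted to the local size of $f$. The Euclidean proofs measure
this size by polynomial approximation, together with potential or atomic
representations. A general H\"ormander system has no polynomials, translations or
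dilations to support such arguments. We work only with the integral means of the
derivatives of $f$. These obey a triangular system of difference inequalities, which
gives a dichotomy at each point: either a Wiener type series diverges, or $f$ vanishes
to an exact order less than $m$. The bump functions are placed on Whitney covers of the
level sets of a maximal function.

Section~\ref{sect:prelim} contains the standing assumptions, the definition of traces,
and the estimates for means and Whitney covers. In Section~\ref{sect:char} we prove the
main characterization for $p>1$ and apply it to the Dirichlet problem. The case $p=1$
needs a different argument, based on duality and the boxing inequality, which is given
in Section~\ref{sect:one}. In Section~\ref{sect:drift} we extend the result for $p>1$
to graded groups; this covers parabolic and kinetic Sobolev spaces.

The letters $C$ and $c$ stand for positive constants which may change from line to
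line, and $a\approx b$ means that $ca\le b\le Ca$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Vector fields and measures}

Let $U\subset\R^n$ be open and connected, and let $X_1,\dots,X_N$ be smooth real vector
fields on $U$ which, together with their iterated commutators, span $\R^n$ at every
point. Distances and (open) balls refer to the Carnot--Carath\'eodory metric $d$, which
induces the usual topology. A ball $B$ comes with a center $x_B$ and a radius
$\rad(B)$, and $\lambda B=B(x_B,\lambda\rad(B))$. For a word $I=(i_1,\dots,i_j)$ we
write $X_I=X_{i_1}\cdots X_{i_j}$ and $|I|=j$, and we put $|Xu|=\sum_i|X_iu|$.

Let $d\mu=w\,dx$, where $w$ is locally integrable and positive a.e. We fix exponents
such that either $1\le q<p<\infty$ or $q=p=1$, and write
\[
 \av{u}_{t,B}=\Big(\frac1{\mu(B)}\int_B|u|^t\,d\mu\Big)^{1/t},\qquad
 \av{u}_B=\av{u}_{q,B}.
\]
We assume that, for all sufficiently small balls $B$ meeting a given compact subset
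of $U$,
\begin{equation}\label{eq:PI}
 \mu(2B)\le C\mu(B)\quad\text{and}\quad
 \inf_{a\in\R}\av{\phi-a}_{t,B}\le C\rad(B)\av{X\phi}_{t,B}
\end{equation}
whenever $\phi\in C^\infty(U)$ and $t\in\{q,p\}$. For the Lebesgue measure this is
always true, with $q=1$, by the theorems of Nagel, Stein and Wainger \cite{NSW} and
Jerison \cite{Je}; see also \cite[Section~11]{HaK}. For a $p$-admissible weight on
$\R^n$ with $p>1$ it is true for some $q<p$, by \cite{KZ} and \cite{HaK}.

By \cite{NS}, each of these balls carries a \emph{bump function}
$\varphi_B\in C_0^\infty(2B)$ with
\[
 0\le\varphi_B\le1,\qquad \varphi_B=1\text{ on }B,\qquad
 |X_I\varphi_B|\le C_I\rad(B)^{-|I|}.
\]
We also use the $5r$-covering lemma, Lebesgue's differentiation theorem and the maximal
theorem for doubling measures; see \cite{Hei}.

\subsection{Sobolev spaces and traces}

For an open set $\Om\subset U$ and an integer $s\ge1$, let $W_0^{s,p}(\Om)$ be the
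completion of $C_0^\infty(\Om)$ in the norm
\[
 \|\phi\|_{s,p}=\sum_{|I|\le s}\|X_I\phi\|_p,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\mu)$. When $w=1$, every compactly supported
function whose distributional derivatives $X_Iu$, $|I|\le s$, are in $L^p$ belongs to
$W_0^{s,p}(U)$, by Friedrichs mollification; see \cite[Chapter~2]{BB}.

Under \eqref{eq:PI} the fields are closable: if $\phi_k\to0$ and $X\phi_k\to v$ in
$L^p(\mu)$, then $v=0$. This is clear for $w=1$, and is proved in general, by a local
argument, in \cite{FHK}. Thus the elements of $W_0^{s,p}(U)$ are functions. Moreover,
\begin{equation}\label{eq:local}
 X_Iu=0\ \text{ a.e. on }\{u=0\},\qquad u\in W_0^{s,p}(U),\ |I|\le s.
\end{equation}
Indeed, take $\theta\in C_0^\infty(\R)$ with $\theta(0)=0$ and $\theta'(0)=1$. As
$\eps\to0$, the functions $\eps\theta(u/\eps)$ tend to $0$ and their derivatives to
$\chi_{\{u=0\}}X_iu$. This proves \eqref{eq:local} for $|I|=1$, and we iterate.

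Following Aronszajn and Smith \cite{AS}, we say that $E\subset U$ has \emph{zero
$(s,p)$-capacity} if there are $\phi_i\in C_0^\infty(U)$ with
\[
 \sum_i\|\phi_i\|_{s,p}<\infty\quad\text{and}\quad\sum_i|\phi_i|=\infty\text{ on }E.
\]
Such sets have measure zero, and their class is closed under countable unions. In the
unweighted Euclidean case with $p>1$ they are the sets of zero Bessel capacity. A
property holds \emph{$(s,p)$-quasieverywhere} (q.e.) if it holds outside such a set.

Each $u\in W_0^{s,p}(U)$ is the sum of a series $\sum\psi_i$ of test functions with
$\sum\|\psi_i\|_{s,p}<\infty$. The pointwise sum exists $(s,p)$-q.e.\ and is called the
\emph{trace} of $u$. It is independent of the series up to a set of zero capacity: if
$u=0$, then a subsequence of the partial sums has summable norms, and so tends to zero
q.e. Statements about the values of $u$ quasieverywhere refer to the trace.

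\subsection{Means over concentric balls}

From now on $m\ge1$, the set $\Om\subset U$ is open, $f\in W_0^{m,p}(U)$ has compact
support, and
\[
 K=\supp f\setminus\Om,\qquad f_j=\sum_{|I|=j}|X_If|,\quad 0\le j\le m.
\]
We fix a compact neighborhood $S\subset U$ of $\supp f$ and a small number $0<R\le1$,
and put $r_k=2^{-k}R$ for $k\ge0$. All radii below are at most a fixed multiple of $R$.
We choose $R$ so that the above estimates hold for such balls when they meet $S$, and so
that the balls we use near $\supp f$ lie in $S$. Constants may depend on $S$ and $R$.

Applying \eqref{eq:PI} to the functions $X_If$ we get, for $r=\rad(B)$ and
$t\in\{q,p\}$,
\begin{equation}\label{eq:chain}
 \inf_{a\in\R}\av{f_j-a}_{t,B}\le C\sum_{i=j+1}^m r^{i-j}\av{f_i}_{t,B},
 \qquad 0\le j<m.
\end{equation}
Only the term $i=j+1$ is needed here; the others are included for the sake of
Section~\ref{sect:drift}. If $B'\subset B$ and $r/16\le\rad(B')\le r$, it follows by
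doubling that
\begin{equation}\label{eq:step}
 \big|\av{f_j}_{t,B'}-\av{f_j}_{t,B}\big|\le C\sum_{i=j+1}^m r^{i-j}\av{f_i}_{t,B}.
\end{equation}
We measure the size of $f$ on $B$ by
\[
 T(B)=\sum_{j=0}^{m-1}\rad(B)^{j-m}\av{f_j}_B.
\]
For $B'\subset B$ as above, doubling and a downward induction on $j$ in \eqref{eq:step}
give
\begin{equation}\label{eq:T}
 T(B')\le CT(B),\qquad T(B)\le C\big(T(B')+\av{f_m}_B\big).
\end{equation}

When a point $x$ is fixed, we abbreviate
\[
 b_j(k)=\av{f_j}_{B(x,r_k)},\qquad y_j(k)=r_k^{j-m}b_j(k),\qquad
 T(k)=T(B(x,r_k))=\sum_{j<m}y_j(k).
\]
In particular $y_m=b_m$. By \eqref{eq:step} there is $C_0\ge1$ such that
\begin{equation}\label{eq:system}
 \big|2^{j-m}y_j(k+1)-y_j(k)\big|\le C_0\sum_{i=j+1}^m y_i(k),\qquad 0\le j<m.
\end{equation}

\begin{lemma}\label{lemma:telescope}
For $0\le j<m$ and $l\ge0$,
\[
 \sup_{k\ge l}b_j(k)\le C\sum_{i=j}^{m-1}r_l^{i-j}b_i(l)
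 +C\sum_{k\ge l}r_k^{m-j}b_m(k).
\]
\end{lemma}

\begin{proof}
Put $\Sigma_i=\sum_{k\ge l}r_k^{i-j}b_i(k)$ for $i>j$. Summing \eqref{eq:step} gives
\[
 b_i(k)\le b_i(l)+C\sum_{l\le k'<k}\ \sum_{i'>i}r_{k'}^{i'-i}b_{i'}(k').
\]
For $i=j$ this yields $\sup_{k\ge l}b_j(k)\le b_j(l)+C\sum_{i'>j}\Sigma_{i'}$. For
$j<i<m$ we multiply by $r_k^{i-j}$ and sum over $k$, and obtain
$\Sigma_i\le Cr_l^{i-j}b_i(l)+C\sum_{i'>i}\Sigma_{i'}$. The claim follows by combining
these estimates.
\end{proof}

The next lemma replaces Taylor's formula in our arguments. Parts (ii) and (iii) are in
the spirit of the theorems of Perron and Levinson on linear difference equations
(cf.\ \cite{BL}).

\begin{lemma}\label{lemma:order}
There are constants $c_1,C_1>0$, independent of $x$, with the following properties.

(i) If $b_m(k)\le c_1T(l)$ for $l\le k<l'$, then $T(k)\ge c_1(3/2)^{k-l}T(l)$ for
$l\le k\le l'$.

(ii) If $T(k)>0$ for all $k$ and $b_m=o(T)$ as $k\to\infty$, then there is $j<m$ such
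that $T(k)\le C_1y_j(k)$ for large $k$, $y_i=o(y_j)$ for all $i>j$, and
$b_j(k+1)/b_j(k)\to1$.

(iii) If in addition $\sum_kb_m(k)/T(k)<\infty$, then $b_j(k)$ has a positive and finite
limit.
\end{lemma}

\begin{proof}
Let $\kappa=1/(16C_0)$ and $Y_j=\sum_{i<j}\kappa^{j-i}y_i$ for $0\le j\le m$. If $i<j$,
then \eqref{eq:system} gives
\[
 2^{j-m}y_i(k+1)\ge2y_i(k)-2C_0\sum_{i'>i}y_{i'}(k).
\]
We multiply by $\kappa^{j-i}$ and sum over $i<j$. The negative terms add up to at most
$4C_0\kappa\,(Y_j+\sum_{i\ge j}y_i)$, and hence
\begin{equation}\label{eq:Y}
 2^{j-m}Y_j(k+1)\ge\tfrac74Y_j(k)-\tfrac14\sum_{i=j}^my_i(k).
\end{equation}
In particular $Y_m(k+1)\ge\frac32Y_m(k)$ whenever $b_m(k)\le Y_m(k)$. Since
$\kappa^mT\le Y_m\le T$, part (i) follows by induction, with $c_1=\kappa^m$.

For (ii), let $j$ be the largest index for which $y_j$ is not $o(T)$. Then $j<m$, and
$T\le C(Y_j+y_j)$ for large $k$. Suppose that $y_j(k)\le Y_j(k)$ for some sufficiently
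large $k$, and put $z=y_j/Y_j$. At this index $\sum_{i>j}y_i=o(1)Y_j$, so that
\eqref{eq:system} and \eqref{eq:Y} give
\[
 z(k+1)\le\frac{z(k)+o(1)}{3/2-o(1)}\le\tfrac34z(k)+o(1)\le1.
\]
The same estimate then applies at all later indices, and so $z\to0$. This contradicts
the choice of $j$. Thus $y_j>Y_j$, and consequently $T\le C_1y_j$, for large $k$.
Therefore $z_i=y_i/y_j\to0$ for $i>j$, and by \eqref{eq:system}
\begin{equation}\label{eq:ratio}
 \Big|\frac{b_j(k+1)}{b_j(k)}-1\Big|\le C_0\sum_{i>j}z_i(k)\longrightarrow0.
\end{equation}

In (iii) the sequence $z_m$ is summable. For $j<i<m$ and large $k$, \eqref{eq:system}
and \eqref{eq:ratio} give $z_i(k+1)\le\frac34z_i(k)+C_0\sum_{i'>i}z_{i'}(k)$. By
downward induction all $z_i$ with $i>j$ are summable. Hence the product of the ratios in
\eqref{eq:ratio} converges to a positive number.
\end{proof}

The hypothesis on the traces will be used in the following form. We write
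$\phi^*(x)=\sup_k\av{\phi}_{B(x,r_k)}$.

\begin{lemma}\label{lemma:trace}
Let $j<m$, and assume that $X_If=0$ $(m-j,p)$-q.e.\ on $K$ whenever $|I|=j$. Then there
are $\phi_i\in C_0^\infty(U)$ with $\sum\|\phi_i\|_{m-j,p}<\infty$ such that
$b_j(k)\to0$ at every $x\in K$ where $\sum\phi_i^*(x)<\infty$.
\end{lemma}

\begin{proof}
For each $I$ of length $j$ take a series $X_If=\sum\psi_i$ defining the trace, and a
series showing that the exceptional set has zero capacity. Let $(\phi_i)$ consist of the
terms of all these series. Suppose that $\sum\phi_i^*(x)<\infty$. Since
$|\phi_i|\le\phi_i^*$, the point $x$ is not exceptional, and so $\sum\psi_i(x)=0$. Hence
\[
 \av{X_If}_{B(x,r_k)}\le\sum_i\av{\psi_i-\psi_i(x)}_{B(x,r_k)}.
\]
Each term on the right tends to zero and is at most $2\psi_i^*(x)$, so the sum tends to
zero.
\end{proof}

\subsection{Whitney covers of level sets}\label{sect:whitney}

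In this subsection $p>1$. For $g\in L^p(\mu)$, which we set equal to zero outside $S$,
let $Mg(x)$ be the supremum of $\av{g}_B$ over the balls $B\ni x$ of radius at most $R$.
Since $q<p$, we have $\|Mg\|_p\le C\|g\|_p$. For a constant $A\ge2$ consider the open
sets and the distance functions
\[
 O_i=\{Mg>A^i\},\qquad \delta_i(x)=\dist(x,U\setminus O_i).
\]
By the definition of $O_i$,
\begin{equation}\label{eq:level}
 \av{g}_{B(x,r)}\le A^i\qquad\text{if }\delta_i(x)<r\le R.
\end{equation}
Balls of a fixed radius meeting $S$ have measures bounded from below. Hence, as
$i\to\infty$, the radii of the balls with $\av{g}_B>A^i$ tend to zero uniformly, and so
does $\delta_i$ on $S$. We only consider large $i$.

\begin{lemma}\label{lemma:levels}
If $A$ is large enough, then $\delta_{i+1}\le\delta_i/2$ on $S$ for all large $i$.
\end{lemma}

\begin{proof}
Let $x\in S\cap O_{i+1}$ and $D=B(x,\delta_{i+1}(x))$. The ball $D$ is covered by balls
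$B$ which meet $D$ and satisfy $\av{g}_B>A^{i+1}$. If one of these has
$\rad(B)\ge\rad(D)$, then $2D\subset4B$ and $\av{g}_{4B}\ge cA^{i+1}$. Otherwise they
all lie in $3D$, and the covering lemma gives $\av{g}_{3D}\ge cA^{i+1}$. In both cases
$2D\subset O_i$, provided that $cA>1$.
\end{proof}

We fix such an $A$. By the covering lemma, $K\cap O_i$ has a \emph{Whitney cover}
$\W_i$ by balls $B=B(x_B,\delta_i(x_B)/10)$, $x_B\in K\cap O_i$, for which the balls
$\frac15B$ are disjoint. On $2B$ we have
$\frac45\delta_i(x_B)\le\delta_i\le\frac65\delta_i(x_B)$. By doubling, the balls $2B$,
$B\in\W_i$, therefore have an overlap which is bounded independently of $i$.

\section{Characterizations of zero boundary values}\label{sect:char}

In this section we prove Theorem~\ref{thm:main} and apply it to the Dirichlet problem.
Proposition~\ref{prop:cutoff} is valid for all $p\ge1$; after it we assume that $p>1$.

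\subsection{The synthesis theorem}

For a ball $B$ put
\[
 F_B=\chi_{2B}\sum_{j=0}^{m-1}\rad(B)^{j-m}f_j.
\]
We call a set $E\subset K$ \emph{negligible} (for $f$) if for every $\eps>0$ there are
countably many balls $B_i$, with centers in $K$ and radii at most $\eps$, and numbers
$a_i\ge0$ such that
\begin{equation}\label{eq:negligible}
 \sum_ia_i\chi_{B_i}\ge1\ \text{ on }E,\qquad\Big\|\sum_ia_iF_{B_i}\Big\|_p\le\eps.
\end{equation}
By the triangle inequality, a countable union of negligible sets is negligible. We first
show that this notion produces the required cut-off functions.

\begin{proposition}\label{prop:cutoff}
Assume that $f=0$ a.e.\ on $K$ and that $K$ is negligible. Then there are
$\eta_k\in C_0^\infty(\Om)$ such that $0\le\eta_k\le1$ and $\|f-\eta_kf\|_{m,p}\to0$.
\end{proposition}

\begin{proof}
Take a family as in \eqref{eq:negligible} for $E=K$. After doubling the numbers $a_i$,
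we may assume by compactness that the family is finite and that every $B_i$ meets $K$.
Fix a smooth function $H\colon\R\to[0,1]$ with $H=0$ on $(-\infty,0]$ and $H=1$ on
$[\frac12,\infty)$, and put
\[
 \Phi=\sum_ia_i\varphi_{B_i}^m,\qquad\zeta=H(\Phi).
\]
Then $\zeta=1$ near $K$, and $\zeta=0$ outside the $3\eps$-neighborhood of $K$. For
$1\le|I|=l\le m$,
\[
 |X_I\Phi|\le C\Phi_l,\qquad\text{where}\quad
 \Phi_l=\sum_ia_i\rad(B_i)^{-l}\varphi_{B_i}^{m-l}\chi_{2B_i}.
\]
H\"older's inequality gives $\Phi_{l'}\le\Phi_l^{l'/l}\Phi^{1-l'/l}$ for $1\le l'\le l$.
Now $X_I\zeta$ vanishes where $\Phi>1$. Elsewhere it is a sum, with bounded
coefficients, of products $\prod X_{J}\Phi$ in which the lengths $|J|\ge1$ add up to
$l$. Hence $|X_I\zeta|\le C\Phi_l$. The radii are at most $1$, so the Leibniz rule yields
\[
 \|\zeta f\|_{m,p}\le C\Big\|\sum_ia_iF_{B_i}\Big\|_p+\sum_{|I|\le m}\|\zeta X_If\|_p.
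\]
By \eqref{eq:local}, all $X_If$ vanish a.e.\ on $K$. Thus the right-hand side tends to
zero with $\eps$.

Finally, take $\psi\in C_0^\infty(\Om)$ with $0\le\psi\le1$ and $\psi=1$ near the
compact set $\supp f\cap\supp(1-\zeta)\subset\Om$. Then $\eta=\psi(1-\zeta)$ satisfies
$f-\eta f=\zeta f$.
\end{proof}

Almost all of $K$ can be handled with balls of a single size.

\begin{lemma}\label{lemma:ae}
If $f=0$ a.e.\ on $K$, then $K$ is the union of a negligible set and a set of measure
zero.
\end{lemma}

\begin{proof}
By \eqref{eq:local} and the differentiation theorem, at almost every $x\in K$ the means
$\av{f_j}_{p,B(x,r)}$ tend to zero for $j<m$ and stay bounded for $j=m$. We sum
\eqref{eq:step}, with $t=p$, over all scales below $r$. A downward induction on $j$
gives a finite $L=L(x)$ such that
\[
 \av{f_j}_{p,B(x,r)}\le Lr^{m-j},\qquad 0<r\le R,\ 0\le j<m.
\]
Up to measure zero, $K$ is thus a countable union of compact sets $Z$ on each of which
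this holds with a fixed $L$. It suffices to show that such a set $Z$ is negligible.

Let $Z_r=\{x:0<\dist(x,Z)<r\}$. There are disjoint balls
$D=B(x,\dist(x,Z))\subset Z_{4r}$, with $x\in Z_{2r}$, such that the balls $5D$ cover
$Z_{2r}$. Each $5D$ lies in a ball of radius $6\rad(D)$ centered in $Z$, and so
$\int_{5D}f_j^p\,d\mu\le CL^pr^{(m-j)p}\mu(D)$. Now cover $Z$ by balls $B_i$ of radius
$r$, centered at a maximal $r$-separated subset of $Z$. The balls $2B_i$ have bounded
overlap and $f_j=0$ a.e.\ on $Z$, whence
\[
 \Big\|\sum_iF_{B_i}\Big\|_p^p\le C\sum_{j<m}r^{(j-m)p}\int_{Z_{2r}}f_j^p\,d\mu
 \le CL^p\mu(Z_{4r}).
\]
This tends to zero with $r$.
\end{proof}

For the remaining set the cut-off has to be spread over many scales. Given
$g\in L^p(\mu)$, we define the Wiener type series
\[
 \mathcal S_g(x)=\sum_{k=0}^\infty\frac{\av{g}_{B(x,r_k)}}{T(B(x,r_k))},
\]
in which a term with zero denominator is understood to be infinite.

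\begin{proposition}\label{prop:wiener}
Let $g\in L^p(\mu)$ and $g\ge f_m$ on $S$. Then the set of all $x\in K$ with
$Mg(x)=\infty$ and $\mathcal S_g(x)=\infty$ is negligible.
\end{proposition}

\begin{proof}
We use the Whitney covers $\W_i$ from Section~\ref{sect:whitney}, for large $i$, with
the coefficients
\[
 a_{i,B}=\frac{A^i}{A^i+T(20B)},\qquad B\in\W_i.
\]
For $x\in O_i$ let $k_i=k_i(x)$ be the first $k$ with $r_k\le\delta_i(x)$, and let
$k_i=\infty$ for $x\notin O_i$. By \eqref{eq:level},
\begin{equation}\label{eq:block}
 b_m(k)\le\av{g}_{B(x,r_k)}\le A^{i+1}\qquad\text{for }k_i\le k<k_{i+1}.
\end{equation}
Suppose that $x\in2B$ with $B\in\W_i$. Then $B(x,r_{k_i})\subset20B$ and
$r_{k_i}\ge\rad(20B)/5$, and $\av{f_m}_{20B}\le A^i$ by \eqref{eq:level}. Hence
\eqref{eq:T} shows that
\begin{equation}\label{eq:coeff}
 a_{i,B}\approx\frac{A^i}{A^i+T(k_i)}.
\end{equation}

Assume in addition that $x$ is a Lebesgue point of all $f_j^q$. We apply
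Lemma~\ref{lemma:telescope} with $l=k_i$, and then \eqref{eq:block} and
Lemma~\ref{lemma:levels}. This gives
\[
\begin{split}
 F_B(x)&\le CT(k_i)+C\sum_{k\ge k_i}\frac{r_k}{r_{k_i}}\,b_m(k)
 \le CT(k_i)+C\sum_{i'\ge i}\frac{\delta_{i'}(x)}{\delta_i(x)}A^{i'}\\
 &\le CT(k_i)+C\sum_{i'\ge i}2^{i-i'}A^{i'}\chi_{O_{i'}}(x).
\end{split}
\]
Here $a_{i,B}T(k_i)\le CA^i$ by \eqref{eq:coeff}, and $a_{i,B}\le1$. Using the bounded
overlap of the balls $2B$ for each $i$, we conclude that almost everywhere
\[
 \sum_i\sum_{B\in\W_i}a_{i,B}F_B
 \le C\sum_i\sum_{i'\ge i}2^{i-i'}A^{i'}\chi_{O_{i'}}
 \le C\sum_{i'}A^{i'}\chi_{O_{i'}}\le CMg.
\]
Since $Mg\in L^p(\mu)$, it follows that the set
\[
 E=\Big\{x\in K:\sum_i\sum_{B\in\W_i}a_{i,B}\chi_B(x)=\infty\Big\}
\]
is negligible. Indeed, the sum still diverges on $E$ if we omit finitely many $i$, which
makes the radii small, and multiply all coefficients by a small number.

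It remains to show that $\mathcal S_g(x)<\infty$ when $x\in K\setminus E$ and
$Mg(x)=\infty$. Such a point lies in a ball of every $\W_i$. By \eqref{eq:coeff}, the
numbers $A^i/T(k_i)$ are thus finite and summable from some index on. In particular
$A^{i+1}\le c_1T(k_i)$ for large $i$. Now \eqref{eq:block} and
Lemma~\ref{lemma:order}(i) give
\[
 \sum_{k_i\le k<k_{i+1}}\frac{\av{g}_{B(x,r_k)}}{T(k)}
 \le\frac{A^{i+1}}{c_1T(k_i)}\sum_{k\ge k_i}\Big(\frac23\Big)^{k-k_i}
 \le\frac{CA^i}{T(k_i)}.
\]
Thus the tail of $\mathcal S_g(x)$ converges. The earlier terms are finite, since
$T(k)>0$ for large $k$ implies $T(k)>0$ for all $k$.
\end{proof}

We can now prove our main result. In its statement
\[
 \mathcal I_sh(x)=\sum_{k=0}^\infty r_k^s\av{h}_{1,B(x,r_k)}
\]
is the local Riesz potential of order $s$. Condition (c) is thus a version of (b) in
which traces are limits of means and exceptional sets are measured by Riesz capacities.

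\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $m\ge1$, let $\Om\subset U$ be an arbitrary open set, and let
$f\in W_0^{m,p}(U)$ have compact support. Put $K=\supp f\setminus\Om$. Then the
following conditions are equivalent:

(a) $f\in W_0^{m,p}(\Om)$.

(b) $X_If=0$ $(m-|I|,p)$-q.e.\ on $U\setminus\Om$ whenever $|I|<m$.

(c) There is $h\in L^p(\mu)$ such that, for each $j<m$, we have
$\av{f_j}_{B(x,r_k)}\to0$ at every $x\in K$ where $\mathcal I_{m-j}h(x)<\infty$.

(d) There is $g\in L^p(\mu)$ such that $\mathcal S_g(x)=\infty$ at every $x\in K$.

(e) There are $\eta_k\in C_0^\infty(\Om)$ such that $0\le\eta_k\le1$ and
$\|f-\eta_kf\|_{m,p}\to0$.
\end{thm}

\begin{proof}
The implication (e)$\implies$(a) is clear. If (a) holds, then the series defining the
traces can be chosen in $C_0^\infty(\Om)$, and (b) follows.

Assume (b). Fix $j<m$, let $s=m-j$, and take $\phi_i$ from Lemma~\ref{lemma:trace}. Put
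$h_i=\sum_{|J|\le s}|X_J\phi_i|$. We use Lemma~\ref{lemma:telescope} for $\phi_i$ in
place of $f$, with $s$ in place of $m$ and with the two indices equal to zero. Since
$\av{h_i}_B\le Mh_i$ on $B$, we obtain
\[
 \phi_i^*(x)\le C\sum_kr_k^s\av{h_i}_{B(x,r_k)}\le C\,\mathcal I_s(Mh_i)(x).
\]
Thus $\sum\phi_i^*\le C\,\mathcal I_sh$ on $K$, where $h=\sum Mh_i\in L^p(\mu)$. Adding
these functions $h$ over $j$ proves (c).

Assume (c), let $g=f_m+|h|$, and suppose that $\mathcal S_g(x)<\infty$ at some $x\in K$.
By Lemma~\ref{lemma:order} there is $j<m$ such that $b_j(k)$ has a positive finite limit
and $T(k)=O(r_k^{j-m})$. The latter bound and the convergence of $\mathcal S_g(x)$ give
$\mathcal I_{m-j}h(x)<\infty$. But then $b_j(k)\to0$ by (c). This contradiction
proves (d).

Finally, assume (d). At almost every point where $f\ne0$ the means of $g$ are bounded
and $\liminf r_k^mT(k)>0$, so that $\mathcal S_g<\infty$. Hence $f=0$ a.e.\ on $K$. By
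Lemma~\ref{lemma:ae}, $K$ is the union of a negligible set and a set $E$ of measure
zero. Choose open sets $V_i\supset E$ with $\mu(V_i)\le2^{-ip}$, and put
$\tilde g=|g|+f_m+\sum_i\chi_{V_i}$. Then $\tilde g\in L^p(\mu)$, and
$M\tilde g=\mathcal S_{\tilde g}=\infty$ on $E$. By Proposition~\ref{prop:wiener} the
set $E$ is negligible, and hence so is $K$. Now (e) follows from
Proposition~\ref{prop:cutoff}.
\end{proof}

The assumption of compact support only serves to keep away from $\partial U$. It is
implied by each of (a), (b) and (e) when $\Om\Subset U$. If $U$ is $\R^n$ or a Carnot
group, with its standard vector fields, then these three conditions are equivalent
without it. Indeed, $f$ is then the limit of its products with dilates of a fixed bump
function, and these products inherit (b) by the Leibniz rule.

\subsection{The Dirichlet problem}

Let $\mu$ be the Lebesgue measure, and consider the operator
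$\mathcal L=\sum_{|I|=m}X_I^*X_I$, where $X_I^*$ is the formal adjoint of $X_I$. For the
coordinate vector fields this is $(-\Delta)^m$.

\begin{coro}\label{coro:dirichlet}
Let $\Om\Subset U$ be open and let $\psi\in W_0^{m,2}(U)$. Then there is exactly one
$u\in W_0^{m,2}(U)$ such that $\mathcal Lu=0$ in $\Om$ in the sense of distributions and
\[
 X_Iu=X_I\psi\quad(m-|I|,2)\text{-q.e.\ on }U\setminus\Om,\qquad|I|<m.
\]
\end{coro}

\begin{proof}
By Theorem~\ref{thm:main}, the boundary conditions say exactly that
$u-\psi\in W_0^{m,2}(\Om)$. Applying \eqref{eq:PI} along finitely many chains of balls
leading from $\overline\Om$ to a ball in $U\setminus\overline\Om$, we get
$\|\phi\|_2\le C\|X\phi\|_2$ for $\phi\in C_0^\infty(\Om)$. By iteration, the form
$\sum_{|I|=m}\|X_I\phi\|_2^2$ is coercive on $W_0^{m,2}(\Om)$. The claim follows from
the Riesz representation theorem.
\end{proof}

\section{Synthesis and the boxing inequality}\label{sect:one}

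In this section $p=q=1$. The maximal theorem used in Proposition~\ref{prop:wiener} now
fails, and we replace it by a trace inequality. For $s=1$ the next lemma is the
inequality of Meyers and Ziemer \cite{MZ}, and its proof is Gustin's boxing argument;
see \cite{KKST} for metric spaces.

\begin{lemma}\label{lemma:boxing}
Let $1\le s\le m$ and let $B$ be a ball of radius $r$. Assume that $v\ge0$ vanishes
outside $B$ and that $\av{v}_D\le\rad(D)^{-s}$ for all balls $D$ of radius at most $r$.
Then
\[
 \int|u|v\,d\mu\le C\sum_{|J|\le s}r^{|J|-s}\int_{2^sB}|X_Ju|\,d\mu
\]
whenever $u$ is the sum of a constant and a function in $W_0^{s,1}(U)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $u$ is smooth. By doubling, the bound on $v$ holds
up to a constant for radii at most $10r$.

Let first $s=1$. For $t>0$ put $E_t=\{|u|>t\}$ and
\[
 \pi(t)=\liminf_{\eps\to0}\frac1\eps\int_{2B\cap\{t<|u|<t+\eps\}}|Xu|\,d\mu,
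\]
so that $\int_0^\infty\pi(t)\,dt\le\int_{2B}|Xu|\,d\mu$. It is enough to show that
\begin{equation}\label{eq:boxing}
 \int_{E_t}v\,d\mu\le C\pi(t)+Cr^{-1}\mu(E_t\cap2B)
\end{equation}
and to integrate in $t$. If $E_t$ occupies more than half of the measure of $B(x,r)$ for
some $x\in B$, then \eqref{eq:boxing} follows from $\int v\,d\mu\le\mu(B)/r$. Otherwise,
since $E_t$ is open, by halving the radius we find for each $x\in E_t\cap B$ a ball
$D\subset2B$ centered at $x$ with $c\le\mu(E_t\cap D)/\mu(D)\le\frac12$. Choose disjoint
balls $D_i$ among these so that the balls $5D_i$ cover $E_t\cap B$. With $H$ as in the
proof of Proposition~\ref{prop:cutoff}, we apply \eqref{eq:PI} in each $D_i$ to the
smooth functions $H((|u|-t)/\eps)$, which tend to $\chi_{E_t}$. Summing over $i$ gives
\[
 \int_{E_t}v\,d\mu\le C\sum_i\frac{\mu(D_i)}{\rad(D_i)}\le C\pi(t).
\]

Let then $s\ge2$ and $\rho_k=2^{-k}r$. For $x\in B$, telescoping with \eqref{eq:PI}
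gives $|u(x)|\le\av{u}_{B(x,r)}+C\sum_{k\ge0}\rho_k\av{Xu}_{B(x,\rho_k)}$. By Fubini's
theorem,
\[
 \int|u|v\,d\mu\le Cr^{-s}\int_{2B}|u|\,d\mu+C\int|Xu|\,v_1\,d\mu,\qquad
 v_1(x)=\sum_{k\ge0}\rho_k\av{v}_{B(x,\rho_k)}.
\]
The function $v_1$ vanishes outside $2B$. Let $D$ have radius $\rho\le2r$. A term of
$v_1$ with $\rho_k\ge\rho$ is at most $\rho_k^{1-s}$. A term with $\rho_k<\rho$ has mean
at most $C\rho_k\av{v}_{2D}\le C\rho_k\rho^{-s}$ over $D$. Hence
$\av{v_1}_D\le C\rho^{1-s}$, and the lemma follows by induction on $s$.
\end{proof}

\begin{lemma}\label{lemma:stopped}
Let $B=B(x_0,r_l)$ with $x_0\in K$, let $\nu$ be a finite Borel measure on $K\cap B$,
and let $k(x)\ge l$ be an integer-valued Borel function. Assume that for $\nu$-a.e.\ $x$
\[
 \nu(B(x,r_k))\le\Lambda r_k^{-s}\mu(B(x,r_k)),\qquad l\le k\le k(x).
\]
Then, for $s$ and $u$ as in Lemma~\ref{lemma:boxing},
\[
 \int\av{u}_{B(x,r_{k(x)})}\,d\nu(x)
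 \le C\Lambda\sum_{|J|\le s}r_l^{|J|-s}\int_{2^{s+1}B}|X_Ju|\,d\mu.
\]
\end{lemma}

\begin{proof}
Write $B_x=B(x,r_{k(x)})$. The left-hand side equals $\int|u|v\,d\mu$, where the
function $v=\int\mu(B_x)^{-1}\chi_{B_x}\,d\nu(x)$ vanishes outside $2B$. Let $D$ be a
ball of radius $r_i$, $i\ge l$, and consider the points $x$ which satisfy the hypothesis
and for which $B_x$ meets $D$.

Those with $k(x)\ge i$ are covered by a bounded number of balls of radius $r_i$ centered
at such points. They thus contribute at most $C\Lambda r_i^{-s}\mu(D)$ to
$\int_Dv\,d\mu$. In the same way, those with $k(x)=k<i$ have $\nu$-measure at most
$C\Lambda r_k^{-s}\mu(B(x_D,r_k))$, and contribute at most $C\Lambda r_k^{-s}\mu(D)$.
Summing over $k$ we get $\av{v}_D\le C\Lambda\rad(D)^{-s}$. By doubling this extends to
all radii at most $2r_l$, and Lemma~\ref{lemma:boxing} applies in $2B$.
\end{proof}

\begin{thm}\label{thm:one}
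Conditions (a), (b) and (e) of Theorem~\ref{thm:main} are equivalent also when $p=1$.
\end{thm}

\begin{proof}
As before, (e)$\implies$(a)$\implies$(b). Assume (b). Then $f=0$ a.e.\ on $K$, and by
Proposition~\ref{prop:cutoff} it suffices to show that $K$ is negligible. Suppose, on
the contrary, that \eqref{eq:negligible} cannot be achieved for $E=K$ and some small
$\eps>0$.

We first construct a measure on $K$, as in Howroyd's proof of Frostman's lemma
\cite{Ho}. For $\psi\in C(K)$ let $\gamma(\psi)$ be the infimum of
$\sum a_i\|F_{B_i}\|_1$ over the families with $a_i\ge0$, centers in $K$, radii at most
$\eps$, and $\sum a_i\chi_{B_i}\ge\psi$ on $K$. The functional $\gamma$ is finite and
sublinear, it vanishes on nonpositive functions, and $\gamma(1)>0$. The Hahn--Banach and
Riesz theorems give a positive measure $\nu$ on $K$ with $\nu(K)=\gamma(1)$ and
$\int\psi\,d\nu\le\gamma(\psi)$ for all $\psi$. It follows that $\nu(B)\le\|F_B\|_1$ for
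all admissible balls. Thus, for $x\in K$ and large $k$,
\begin{equation}\label{eq:frostman}
 \nu(B(x,5r_k))\le\nu(B(x,r_{k-3}))\le C\mu(B(x,r_k))\,T(k-4).
\end{equation}

We claim that $\nu$-almost everywhere
\begin{equation}\label{eq:claim}
 b_m=o(T),\qquad\text{and}\qquad 0<T(k-4)\le CT(k)\ \text{ for large }k.
\end{equation}
Let $E_i$ be the set of $x\in K$ such that
\[
 \nu(B(x,5r_k))\le\int_{B(x,r_k)}(if_m+2^{-i})\,d\mu
\]
for infinitely many $k$. By the covering lemma,
$\nu(E_i)\le\int_V(if_m+2^{-i})\,d\mu$ for every open $V\supset K$. Since $f_m=0$ a.e.\
on $K$, this gives $\nu(E_i)\le2^{-i}\mu(K)$. Hence $\nu$-a.e.\ point lies in only
finitely many $E_i$. At such a point \eqref{eq:frostman} shows that
\[
 b_m(k)=o(T(k-4))\qquad\text{and}\qquad\liminf_{k\to\infty}T(k)>0.
\]
By \eqref{eq:T} we then have $T(k-4)\le C_2T(k)+o(T(k-8))$, with $C_2\ge1$. So, beyond a
fixed index, the inequality $T(k)\le T(k-4)/(2C_2)$ implies the same inequality with
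$k-4$ in place of $k$. If it held for arbitrarily large $k$, we would get
$\liminf T(k)=0$. Thus it fails for all large $k$, and \eqref{eq:claim} follows.

Let $\tau>0$ be a small constant, to be chosen at the end. By \eqref{eq:frostman},
\eqref{eq:claim} and Lemma~\ref{lemma:order}(ii), there are $j<m$, $k_0>m$ and a Borel
set $E\subset K$ with $\nu(E)>0$ such that, with $s=m-j$,
\begin{equation}\label{eq:E}
 b_j(k)>0,\qquad\nu(B(x,r_k))\le Cr_k^{-s}b_j(k)\mu(B(x,r_k)),\qquad
 \sum_{i>j}y_i(k-m-1)\le\tau y_j(k)
\end{equation}
for all $x\in E$ and $k\ge k_0$. We replace $\nu$ by its restriction to $E$.

Let $\nu_L$ be the restriction of $\nu$ to the set where $\sup_kb_j(k)\le L$. It
satisfies the growth condition of Lemma~\ref{lemma:stopped} for all $k\ge0$, with some
finite $\Lambda$. Cover $K$ by finitely many balls of radius $R$, and choose $k(x)$ so
that the supremum defining $\phi^*(x)$ is attained up to a factor $2$. The lemma gives
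$\int\phi^*\,d\nu_L\le C_L\|\phi\|_{s,1}$ for all test functions $\phi$. By
Lemma~\ref{lemma:trace}, $b_j(k)\to0$ at $\nu_L$-a.e.\ point. After removing a
$\nu$-null set, we may therefore assume that at each point of $E$ the sequence $b_j(k)$
either tends to zero or is unbounded.

By \eqref{eq:E}, the number
\[
 \Theta=\sup\bigg\{\frac{r_k^s\,\nu(B(x,r_k))}{\av{f_j}_{B(x,r_k)}\,\mu(B(x,r_k))}:
 x\in E,\ k\ge k_0\bigg\}
\]
is positive and finite. We shall show that $\Theta\le C\tau\Theta$. Fix $x_0\in E$ and
$l\ge k_0$, and put $B=B(x_0,r_l)$, $B'=2^{m+1}B$ and $\lambda=\av{f_j}_B$. By
\eqref{eq:PI} and the last inequality in \eqref{eq:E}, there are constants $\alpha_I$,
$|I|=j$, such that the functions $u_I=X_If-\alpha_I$ satisfy
\begin{equation}\label{eq:small}
 \sum_{|I|=j}\ \sum_{|J|\le s}r_l^{|J|}\av{X_Ju_I}_{B'}\le C\tau\lambda.
\end{equation}
If $\tau$ is small, it follows that $\big|\sum|\alpha_I|-\lambda\big|\le\lambda/4$ and
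$\av{f_j}_{B'}\le2\lambda$.

For $x\in E\cap B$ let $k(x)$ be the first $k\ge l$ with
$|\av{f_j}_{B(x,r_k)}-\lambda|\ge\lambda/2$. It exists, because these means tend to zero
or are unbounded. By doubling, $\av{f_j}_{B(x,r_k)}\le C\lambda$ for $l\le k\le k(x)$.
Hence Lemma~\ref{lemma:stopped} applies to the restriction of $\nu$ to $B$, with
$\Lambda=C\Theta\lambda$. On the other hand,
$\sum_I\av{u_I}_{B(x,r_{k(x)})}\ge\lambda/4$. Together with \eqref{eq:small} this gives
\[
 \tfrac14\lambda\,\nu(B)\le C\Theta\lambda\cdot\tau\lambda\,r_l^{-s}\mu(B).
\]
Taking the supremum over $B$ we obtain $\Theta\le C\tau\Theta$, where $C$ does not
depend on $\tau$. For small $\tau$ this is a contradiction.
\end{proof}

\section{Allowing a drift}\label{sect:drift}

So far every vector field has counted as one derivative. For operators of the form
$\sum X_i^2+X_0$ the drift $X_0$ should count as two. The basic examples are the
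parabolic Sobolev space, where $X_0=\partial_t$, and the kinetic one, where
$X_i=\partial_{v_i}$ and $X_0=\partial_t+v\cdot\nabla_x$. In this section we extend
Theorem~\ref{thm:main} to such spaces when there is an underlying group.

Let $U$ be a graded Lie group, with its Haar measure $\mu$ and a left-invariant
homogeneous distance $d$; see \cite{FR}. Let $X_1,\dots,X_N$ be left-invariant vector
fields which generate the Lie algebra and are homogeneous of positive integer degrees
$e_1,\dots,e_N$. We now put $|I|=e_{i_1}+\dots+e_{i_j}$, assume that $m$ is a common
multiple of the degrees, and take $q=1$. The space $W_0^{m,p}(\Om)$ and the functions
$f_j$, $j<m$, are defined as before. The natural spaces for the traces may have
fractional order in some directions, so we use condition (c) in place of (b).

\begin{thm}\label{thm:graded}
In this setting, conditions (a), (c), (d) and (e) of Theorem~\ref{thm:main} are
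equivalent for all $1<p<\infty$.
\end{thm}

\begin{proof}
We redefine $f_m$ to be the Hardy--Littlewood maximal function, over all radii, of
$\sum_{|I|=m}|X_If|$. Then $\|f_m\|_p\le C\|f\|_{m,p}$. We show that \eqref{eq:chain}
holds with this $f_m$. By approximation we may assume here that $f$ is a test function.

The operator $\mathcal R=\sum_i(-1)^{m/e_i}X_i^{2m/e_i}$ is a positive Rockland operator
of degree $2m$. Hence $u_\rho=\exp(-\rho^{2m}\mathcal R)f$ is the convolution of $f$
with the $L^1$-normalized dilate, at scale $\rho$, of a Schwartz function
\cite[Sections~4.1--4.2]{FR}. In the formula
$\rho\partial_\rho u_\rho=-2m\rho^{2m}\exp(-\rho^{2m}\mathcal R)\mathcal Rf$ we leave
the derivatives $X_i^{m/e_i}$ on $f$ and move the others to the kernel. For every word
$I$ and every $\lambda\ge1$ this gives
\[
 |\rho\partial_\rho X_Iu_\rho(x)|\le C\rho^{m-|I|}f_m(z)
 \qquad\text{if }d(x,z)\le\lambda\rho.
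\]
Here and below the constants may depend on $I$ and $\lambda$. Let $B$ have radius $r$,
and put $u=u_r$. Integrating over $0<\rho<r$ and over $\rho>r$, respectively, we get
\begin{equation}\label{eq:heat}
\begin{aligned}
 |X_I(f-u)|&\le Cr^{m-|I|}f_m&&\text{if }|I|<m,\\
 \sup_{\lambda B}|X_Iu|&\le Cr^{m-|I|}\av{f_m}_B&&\text{if }|I|>m.
\end{aligned}
\end{equation}

Put $\sigma_l=\sum_{i=l}^mr^i\av{f_i}_B$ for $l\le m$, and $\sigma_l=\sigma_m$ for
$l>m$. We claim that
\[
 r^{|I|}\sup_{\lambda B}|X_Iu|\le C\sigma_{|I|}
\]
for all $I$ and $\lambda$. For $|I|>m$ this is contained in \eqref{eq:heat}. Let
$|I|=l\le m$, and assume the claim for longer words. The mean value theorem on
homogeneous groups \cite[Section~3.1]{FR} bounds the oscillation of a smooth function
$v$ on $\lambda B$ by a finite sum of terms $Cr^{|J|}\sup_{\lambda'B}|X_Jv|$ with
$|J|\ge1$. Hence
\begin{equation}\label{eq:osc}
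 r^l\osc_{\lambda B}X_Iu\le C\sigma_{l+1}.
\end{equation}
By integration by parts, the averages of $X_Iu$ and $X_If$ with the weight
$\varphi_{B/2}$ differ by at most $Cr^{-l}\av{f-u}_B\le Cr^{-l}\sigma_m$. The second of
these averages is at most $C\av{f_l}_B$ in absolute value. Together with \eqref{eq:osc}
this proves the claim. For $|I|=j<m$, estimates \eqref{eq:heat} and \eqref{eq:osc} now
give
\[
 |X_If-X_Iu(x_B)|\le Cr^{m-j}f_m+Cr^{-j}\sigma_{j+1}\qquad\text{on }B,
\]
and \eqref{eq:chain} follows.

The proofs of (c)$\implies$(d)$\implies$(e)$\implies$(a) used the Poincar\'e inequality
only through \eqref{eq:chain}, and used nothing else about $f_m$ except that
$f_m\in L^p(\mu)$. Their other ingredients were doubling, bump functions and
\eqref{eq:local}. The first two are provided by the dilations, and \eqref{eq:local}
holds since $\mu$ is the Lebesgue measure. So these implications remain valid.

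Finally, assume (a), and write $f=\sum\phi_i$ with $\phi_i\in C_0^\infty(\Om)$ and
$\sum\|\phi_i\|_{m,p}<\infty$. Lemma~\ref{lemma:telescope}, applied to $\phi_i$ with
$l=0$, gives functions $h_i\ge0$ with $\|h_i\|_p\le C\|\phi_i\|_{m,p}$ and
\[
 \sup_k\av{X_I\phi_i}_{B(x,r_k)}\le\mathcal I_{m-|I|}h_i(x),\qquad|I|<m.
\]
Each $\phi_i$ vanishes near every point of $K$. By dominated convergence, (c) holds with
$h=\sum h_i$.
\end{proof}

We have not treated a drift without a group structure, nor a drift when $p=1$. For
$p>1$ the proof shows that the missing ingredient is \eqref{eq:chain}, with some
function $f_m$ satisfying $\|f_m\|_p\le C\|f\|_{m,p}$.

\end{document}
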